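\documentclass[10pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\begin{document}

\title[A short proof of sub-Weyl subconvexity]{A short proof of sub-Weyl subconvexity for Dirichlet $L$-functions to prime power moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof that $L(\frac12,\chi)\ll_\epsilon p^rq^{19/116+\epsilon}$ for every Dirichlet character $\chi$ to every prime power modulus $q=p^n$, with an absolute constant $r$. Since $\frac{19}{116}\approx 0.1638$, this contains Mili\'cevi\'c's theorem, whose exponent is about $0.1645$. In place of a theory of $p$-adic exponent pairs, we estimate a single double sum with an explicit square root phase, following an idea of Titchmarsh for the Riemann zeta-function.
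\end{abstract}

\maketitle

\section{Introduction and statement of results}

The subconvexity problem asks how far the size of an $L$-function on the critical line can be pushed below the fourth root of its conductor. The sixth root, known as the Weyl bound, has been passed in very few families. This paper gives a simple way to pass it for Dirichlet characters to high powers of a prime.

The model is the estimate $\zeta(\frac12+it)\ll(1+|t|)^{\theta+\epsilon}$, which Hardy and Littlewood proved with $\theta=\frac16$. Smaller exponents come from composing van der Corput's $A$-process (differencing) and $B$-process (Poisson summation); see \cite{GK}. The word $ABA^3B$ gives $\frac{27}{164}=0.16463\ldots$, and Rankin \cite{Rankin} showed that the infimum over all words is
\[ \theta_0=0.16451\ldots. \]
Using exponential sums in two variables, Titchmarsh \cite{Titchmarsh} had already reached $\frac{19}{116}=0.16379\ldots$. Much deeper methods give $\frac{13}{84}$ \cite{Bourgain}.

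For a character $\chi$ to an arbitrary modulus $q$, the bound $L(\frac12,\chi)\ll q^{\theta+\epsilon}$ is due to Burgess \cite{Burgess} with $\theta=\frac3{16}$ and to Petrow and Young \cite{PY} with $\theta=\frac16$. For powers of a fixed prime, the exponent $\frac16$ goes back to Barban, Linnik and Tshudakov \cite{BLT}; see also Heath-Brown \cite{HB}. Mili\'cevi\'c \cite[Theorem 1]{Mil} proved that for each $\theta>\theta_0$ there is an $r$ such that
\begin{equation}
\label{MilBound}
L\left(\tfrac12,\chi\right)\ll_\theta p^rq^{\theta}(\log q)^{1/2}
\end{equation}
for all characters to all prime power moduli $q=p^n$. We prove the following.

\begin{theorem}
\label{Main}
There is an absolute constant $r\geqslant0$ such that, for every prime power $q=p^n$ and every Dirichlet character $\chi$ modulo $q$,
\[ L\left(\tfrac12,\chi\right)\ll (pn)^r\,q^{19/116}, \]
with an absolute implied constant. In particular, \eqref{MilBound} holds for every $\theta>\frac{19}{116}$, and so for every $\theta>\theta_0$.
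\end{theorem}

We know of no earlier exponent below $\theta_0$ for this family. Theorem~\ref{Main} is a quick consequence of an estimate for character sums.

\begin{theorem}
\label{CharSum}
There is an absolute constant $r\geqslant 0$ with the following property. Let $w$ be a smooth real function supported in $[\frac12,2]$. For every primitive character $\chi$ modulo $q=p^n$ and every $1\leqslant N\leqslant q^{3/4}$,
\[ S(N):=\sum_{m}\chi(m)w\left(\frac mN\right)\ll_w (pn)^r\,N^{1/2}q^{19/116}. \]
\end{theorem}

Here is an outline of the proof in the critical case $q\approx Y^{58}$, $N\approx Y^{29}$. We difference with step $Y^{19}$ and apply Poisson summation. Up to a factor of small period, the result is a sum
\[ \sum_{h\leqslant Y^{10}}\sum_{\ell\leqslant Y^{10}}e\left(\frac{2\sqrt{ah\ell}}{Y^{39}}\right) \]
over the shift $h$ and the frequency $\ell$, with a $p$-adic square root. We must save a factor of $Y^{1/2}$ in this sum. Three differencings in $\ell$, with steps $Y^9$, $Y^8$ and $Y^6$, raise the required saving to $Y^4$ and lower the modulus to $Y^{16}$. A double sum with a nondegenerate phase is bounded essentially by its modulus (Lemma~\ref{SecondDerivative}). Ours has $Y^{20}$ terms, so we save $Y^4$, as required.

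\medskip

The simplification comes from using the variable $h$ in the last step. If one sums over $h$ trivially, these steps amount to $ABA^3B$ and give only $\frac{27}{164}>\theta_0$. This is the route taken by Irving \cite{Irving} for smooth squarefree moduli. To approach $\theta_0$ in one variable, one needs words of unbounded length. For this reason \cite{Mil} constructs a class of $p$-adic analytic phases stable under both processes, proves an implicit function theorem within that class, and appeals to Rankin's optimization. Davidson \cite[Proposition 3.3]{Davidson} has recently given a compact treatment of the two processes for monomial phases. It too is an induction on the word, with an implicit function at each $B$-step, and it sets aside finitely many primes.

Our argument has no such induction, and the only power series it transforms is $(1+4v)^{1/2}$. It uses no $p$-adic logarithm, implicit function theorem, evaluation of Gauss sums, or functional equation, and it treats all primes together, including $p=2$. We quote only Poisson summation and the P\'olya--Vinogradov inequality. On the other hand, we do not recover the general theory of $p$-adic exponent pairs in \cite{Mil}, and we make no attempt to keep $r$ small.

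Several ingredients are borrowed. The exponent $\frac{19}{116}$ and the idea of estimating a double sum by means of its Hessian are Titchmarsh's \cite{Titchmarsh}. Differencing by multiples of a divisor of the modulus is due to Heath-Brown \cite{HB}, and it is iterated in \cite{GR,Irving}. Lemma~\ref{Linearization} is a low-order substitute for Postnikov's formula \cite{Postnikov}, and Lemma~\ref{StatPhase} is essentially Sali\'e's evaluation of Kloosterman sums \cite{Salie}. The passage to complete sums depending only on $h\ell$ is used to study moments by Mili\'cevi\'c and White \cite{MW} and by Miao and Zhang \cite{MZ}. Cancellation among Kloosterman sums to prime power moduli is applied to the divisor problem in \cite{Khan,LSZ}.

\medskip

We end with notation. We write $A\lesssim B$ if $A\ll(pn)^CB$, where $C$ is absolute and the implied constant depends at most on $w$. Thus $\log q\lesssim1$. We put $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to the nearest integer. For $x\in\Z_p$ and $R$ a power of $p$, we define $e(x/R)$ and $\chi(x)$ by reducing $x$ modulo $R$ and $q$, respectively. A star restricts a sum to units. Throughout,
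\[ P=p^{13},\qquad Y=p^{\lceil n/58\rceil},\qquad\text{so that}\qquad q\leqslant Y^{58}\lesssim q. \]
Theorem~\ref{CharSum} is trivial for bounded $n$, since then $q\lesssim1$. Until its proof is complete, we therefore assume that $\chi$ is primitive and that $n\geqslant 58\cdot 52$, so that $Y\geqslant P^4$.

\section{Preliminaries on \texorpdfstring{$p$-adic}{p-adic} power series}

This section contains the few facts about power series that we need. A series $\phi\in\Z_p[[u,v]]$ converges on $(p\Z_p)^2$, and congruent arguments give congruent values. For $z,z'\in(P\Z_p)^2$ and $D$ a power of $p$, one checks on monomials that
\begin{alignat}{2}
\phi(z')-\phi(z)&\equiv\nabla\phi(z)\cdot(z'-z)\pmod{D^2}&\quad&\text{if }z'\equiv z\ (\mathrm{mod}\ D),\label{Taylor}\\
\phi(z')-\phi(z)&=b\cdot(z'-z)&&\text{for some }b\equiv\nabla\phi(0)\ (\mathrm{mod}\ P).\label{MeanValue}
\end{alignat}

The binomial series
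\[ s(v)=(1+4v)^{1/2}=1+2v-2v^2+4v^3-10v^4+28v^5-\cdots \]
has integer coefficients; after the first, they are twice the Catalan numbers, up to sign. Hence $s(v)^2=1+4v$ for all $v\in p\Z_p$. In particular, a unit which is a square modulo $p^3$ is a square in $\Z_p$.

\begin{definition}
A series $\phi\in\Z_p[[u,v]]$ is \emph{nondegenerate} if $P$ divides none of the values of $\phi_u$, $\phi_v$ and $\phi_{uu}\phi_{vv}-\phi_{uv}^2$ at the origin.
\end{definition}

This property is unaffected when $\phi$, $u$ or $v$ is multiplied by a unit. We need one example. Write $\Delta_\delta f(v)=f(v+\delta)-f(v)$.

\begin{lemma}
\label{ThirdDifference}
For any $\delta_1,\delta_2,\delta_3\in P\Z_p$, there is a $g\in\Z_p[[v]]$ such that
\[ \Delta_{\delta_1}\Delta_{\delta_2}\Delta_{\delta_3}s(v)=\delta_1\delta_2\delta_3\,g(v)\qquad(v\in P\Z_p) \]
and the series $s(u)g(v)$ is nondegenerate.
\end{lemma}

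\begin{proof}
The third difference of $v^k$ is a form of degree $k$ in $\Z[v,\delta_1,\delta_2,\delta_3]$. It is divisible by $\delta_1\delta_2\delta_3$, and the quotient reduces to $(v^k)'''$ when all $\delta_\nu=0$. Summing over $k$, we obtain a series $g$ whose coefficients are congruent modulo $P$ to those of $s'''(v)=24-240v+1680v^2-\cdots$. Therefore
\[ s(u)g(v)\equiv 24+48u-240v-48u^2-480uv+1680v^2+\cdots\pmod P. \]
The three values in the definition are congruent to $48$, $-240$ and
\[ -96\cdot3360-480^2=-2^{12}\cdot3^3\cdot5, \]
and none of these is divisible by the thirteenth power of a prime.
\end{proof}

\section{\texorpdfstring{$B$-process}{B-process}}
\label{BSection}

In this section we evaluate the complete sums that Poisson summation will produce, and we prove the bound for double sums with which the argument ends.

Let $d$ be a power of $p$ with $Y^{19}\leqslant d\leqslant q^{3/4}$. For $y\in\Z_p$ and $m\in\Z$, set
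\begin{equation}
\label{DefK}
Q=\frac{q}{\gcd(q,2d)},\qquad\psi(y)=\chi\left(\frac{1+dy}{1-dy}\right),\qquad K(m)=\sumstar_{x\bmod Q}\psi\left(\frac1x\right)e\left(\frac{mx}Q\right).
\end{equation}
Since $\frac12q^{1/4}\leqslant Q\leqslant q/d$, we have $Y^4\leqslant Q\leqslant Y^{39}$. The next lemma shows that $\psi$ has period $Q$, so that $K(m)$ is well defined, and that $K(m)$ is nearly a Kloosterman sum.

\begin{lemma}
\label{Linearization}
There are an integer $a$ prime to $p$ and a function $\omega$ on $\Z_p$, periodic modulo $Y$ and of absolute value $1$, such that $\psi(y)=\omega(y)e(ay/Q)$ for all $y\in\Z_p$.
\end{lemma}

\begin{proof}
We have the identity
\[ (1+dy)(1+dz)(1-dy-dz)-(1-dy)(1-dz)(1+dy+dz)=-2d^3yz(y+z). \]
Since $q\mid d^3Y$, it gives
\begin{equation}
\label{Additive}
\psi(y+z)=\psi(y)\psi(z)\qquad(y\in\Z_p,\ z\in Y\Z_p).
\end{equation}
In particular, $\psi$ is an additive character on $Y\Z_p$. From $\psi(z)=\chi\big(1+2dz/(1-dz)\big)$ we see that it is trivial on $Q\Z_p$, while $\psi(Q/p)\neq1$ because $\chi$ is primitive. Thus $\psi(z)=e(az/Q)$ on $Y\Z_p$, with $p\nmid a$. By \eqref{Additive}, the function $\omega(y)=\psi(y)e(-ay/Q)$ is periodic modulo $Y$.
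\end{proof}

\begin{lemma}[Stationary phase]
\label{StatPhase}
There is a function $\gamma$ on $\Z_p^\times$, periodic modulo $p^3$ and satisfying $\gamma(t)\lesssim Q^{1/2}$, such that
\[ K(m)=\sum_{t\in\Z_p^\times,\ t^2=am}\gamma(t)\,\omega\left(\frac ta\right)e\left(\frac{2t}Q\right)\qquad(m\in\Z). \]
In particular, $K(m)\lesssim Q^{1/2}$, and $K(m)=0$ if $p\mid m$.
\end{lemma}

\begin{proof}
The summand in \eqref{DefK} is $\omega(1/x)e\big((a/x+mx)/Q\big)$. Factor $Q=Q_1Q_2$ with $Q_2\leqslant Q_1\leqslant pQ_2$, and put $Q_3=Q_2/\gcd(2,p)$. All three numbers are multiples of $Y$. Replacing $x$ by $x(1+Q_1y)$ multiplies the summand by $e\big(y(mx-a/x)/Q_2\big)$. Averaging over $y\bmod Q_2$, we may restrict the sum to those $x$ with
\begin{equation}
\label{Critical}
mx^2\equiv a\pmod{Q_2}.
\end{equation}
If there is such an $x$, then $am$ is a unit and a square modulo $p^3$, hence a square in $\Z_p$. So both sides of the formula vanish unless $am=t^2$ for a unit $t$.

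In that case \eqref{Critical} says that $Q_2\mid(mx-t)(mx+t)$, or equivalently that $mx\equiv\pm t\pmod{Q_3}$. These two classes are distinct. On the class of $t$, write $mx=t(1+z)$ with $Q_3\mid z$. Then
\[ \frac1x=\frac{t}{a(1+z)}\equiv\frac ta\pmod Y,\qquad \frac ax+mx=2t+\frac{tz^2}{1+z}. \]
The class of $-t$ is treated in the same way, and the formula follows with
\[ \gamma(t)=\sum_{z\bmod Q,\ Q_3\mid z}e\left(\frac{tz^2(1+z)^{-1}}{Q}\right). \]
This sum has $Q/Q_3\lesssim Q^{1/2}$ terms. It depends only on $t$ modulo $Q/Q_3^2$, which divides $p^3$.
\end{proof}

The next lemma is a $p$-adic second derivative test in two variables.

\begin{lemma}[Second derivative test]
\label{SecondDerivative}
Let $\phi$ be nondegenerate, and let $R$ be a power of $p$ with $P^7\leqslant R\leqslant q$. Then, for any finite intervals $I,J\subset\Z$,
\[ \sum_{i\in I}\sum_{j\in J}e\left(\frac{\phi(Pi,Pj)}R\right)\lesssim R. \]
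\end{lemma}

\begin{proof}
Let $D$ be the power of $p$ with $R\leqslant D^2\leqslant pR$, and let $E=R/(PD)$. Then $P^2\leqslant E\leqslant R^{1/2}$. Split the pairs $(i,j)$ into classes $(i_0,j_0)$ modulo $D$, and write $z=(Pi_0,Pj_0)$. By \eqref{Taylor}, the sum over one class is a product of two geometric sums, with ratios $e(\phi_u(z)/E)$ and $e(\phi_v(z)/E)$. Neither ratio is $1$, since $\nabla\phi(z)\equiv\nabla\phi(0)\pmod P$. The class therefore contributes at most
\[ \|\phi_u(z)/E\|^{-1}\,\|\phi_v(z)/E\|^{-1}. \]

Applying \eqref{MeanValue} to $\phi_u$ and $\phi_v$, we get $\nabla\phi(z')-\nabla\phi(z)=M(z'-z)$, where $M$ is congruent modulo $P$ to the Hessian matrix of $\phi$ at the origin. Thus $\det M$ divides $P$ in $\Z_p$. Multiplying by the adjugate of $M$, we see that $\nabla\phi(z')\equiv\nabla\phi(z)\pmod E$ implies $P(z'-z)\equiv0\pmod E$. Hence $\nabla\phi(z)\bmod E$ determines $(i_0,j_0)$ modulo $E/P^2$, and each value arises from at most $(DP^2/E)^2\leqslant p^2P^6\lesssim1$ classes. The whole sum is consequently
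\[ \lesssim\bigg(\sum_{0<y<E}\|y/E\|^{-1}\bigg)^2\ll(E\log E)^2\lesssim R.\qedhere \]
\end{proof}

\section{\texorpdfstring{$A$-process}{A-process}}

We now find cancellation in sums of $K(h\ell)$. The modulus $Q$ is too large for Lemma~\ref{SecondDerivative} to be useful directly, so we first lower it by differencing in one variable. For a function $F$ on $\Z^2$, write $F_k(i,j)=F(i,j+k)\overline{F(i,j)}$ and $F_{k,k',k''}=((F_k)_{k'})_{k''}$.

\begin{lemma}[Weyl differencing]
\label{Differencing}
Let $H,L\geqslant1$, and let $I,J\subset\Z$ be intervals with at most $H$ and $L$ elements, respectively. For $F$ supported in $I\times J$, put $\sigma(F)=(HL)^{-1}\big|\sum_{i,j}F(i,j)\big|$. If $|F|\leqslant1$, then, for all positive integers $q_1,q_2,q_3$,
\[ \sigma(F)^8\ll\left(\frac{q_1}L\right)^4+\left(\frac{q_2}L\right)^2+\frac{q_3}L+\frac{q_1q_2q_3}{L^3}\sum_{\substack{0<k_\nu<L/q_\nu\\ \nu=1,2,3}}\sigma\big(F_{k_1q_1,k_2q_2,k_3q_3}\big). \]
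\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality, applied to the sum over $i$ and over the classes of $j$ modulo $q_1$, gives
\[ \bigg|\sum_{i,j}F(i,j)\bigg|^2\leqslant Hq_1\sum_i\sum_{j'\equiv j\bmod q_1}F(i,j')\overline{F(i,j)}. \]
Separating the terms $j'=j$, we obtain
\[ \sigma(F)^2\leqslant\frac{q_1}L+2\sum_{0<k<L/q_1}\frac{q_1}L\,\sigma(F_{kq_1}). \]
The weights $q_1/L$ in the sum add up to at most $1$, so we may square this inequality and move the square onto $\sigma(F_{kq_1})$. Each $F_{kq_1}$ satisfies the same hypotheses as $F$. Apply the inequality to it with $q_2$, square again, and apply it once more with $q_3$.
\end{proof}

\begin{theorem}
\label{DoubleSum}
Let $Q$ and $K$ be as in \eqref{DefK}, and suppose that $Q\geqslant Y^{38}$. Then, for all $H,L>0$,
\[ T_\pm(H,L):=\sum_{1\leqslant h\leqslant H}\sum_{1\leqslant\ell\leqslant L}K(\pm h\ell)\lesssim\left(\frac QY\right)^{1/2}\Big(HL+Y^{10}\sqrt{HL}\Big). \]
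\end{theorem}

\begin{proof}
By symmetry we may assume that $1\leqslant H\leqslant L$. Write $h=h_0+4Pi$ and $\ell=\ell_0+4Pj$ with $1\leqslant h_0,\ell_0\leqslant4P$. There are $\lesssim1$ pairs $(h_0,\ell_0)$, and we fix one. By Lemma~\ref{StatPhase} we may suppose that $p\nmid h_0\ell_0$. Then the solutions of $t^2=\pm ah\ell$ are
\[ t=t_0\,s(u)s(v),\qquad u=Pi/h_0,\quad v=Pj/\ell_0, \]
where $t_0$ runs over the at most two solutions of $t_0^2=\pm ah_0\ell_0$. Fix $t_0$ as well. Since $t\equiv t_0\pmod P$, the factor $\gamma(t)=\gamma(t_0)\lesssim Q^{1/2}$ is constant. Let
\[ F(i,j)=\omega(t/a)\,e(2t/Q) \]
on the rectangle $1\leqslant h\leqslant H$, $1\leqslant\ell\leqslant L$, and let $F=0$ elsewhere. It is enough to prove that
\begin{equation}
\label{Goal}
\sigma(F)\lesssim Y^{-1/2}(1+\eta),\qquad\text{where }\eta=Y^{10}/\sqrt{HL}.
\end{equation}

We apply Lemma~\ref{Differencing} with $(q_1,q_2,q_3)=(Y^9,Y^8,Y^6)$. The factor $\omega(t/a)$ has period $Y$ in $j$, so it cancels at the first differencing. Shifting $j$ by $k_\nu q_\nu$ shifts $v$ by $\delta_\nu=Pk_\nu q_\nu/\ell_0$. By Lemma~\ref{ThirdDifference}, the function $F_{k_1q_1,k_2q_2,k_3q_3}$ therefore equals
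\[ e\left(\frac{2P^3k_1k_2k_3Y^{23}}{Q}\cdot t_0\ell_0^{-3}s(u)g(v)\right) \]
on a subrectangle and vanishes elsewhere, with $s(u)g(v)$ nondegenerate.

Let $R$ be the denominator of $2P^3k_1k_2k_3Y^{23}/Q$ in lowest terms. Since $Q\leqslant Y^{39}$, we have $R\leqslant Y^{16}$. If no $k_\nu$ is divisible by $Y^4$, then also
\[ R\geqslant Y^{38-23-12}/(2P^3)\geqslant P^7. \]
In this case the phase has the form $\phi(Pi,Pj)/R$ with $\phi$ nondegenerate, and Lemma~\ref{SecondDerivative} gives
\[ \sigma\big(F_{k_1q_1,k_2q_2,k_3q_3}\big)\lesssim Y^{16}/(HL). \]
There are at most $3Y^{-4}L^3/(q_1q_2q_3)$ other triples $(k_1,k_2,k_3)$, and for these we use $\sigma\leqslant1$. Since $L\geqslant\sqrt{HL}$, we conclude that
\[ \sigma(F)^8\lesssim\frac{Y^{36}}{L^4}+\frac{Y^{16}}{L^2}+\frac{Y^6}L+\frac{Y^{16}}{HL}+\frac1{Y^4}\leqslant\frac{\eta^4+2\eta^2+\eta+1}{Y^4}. \]
This implies \eqref{Goal}.
\end{proof}

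\section{Application to \texorpdfstring{$L$-functions}{L-functions}}

It remains to pass from character sums to the sums $T_\pm$, and from the central value to character sums.

\begin{proof}[Proof of Theorem~\ref{CharSum}]
Apply the Cauchy--Schwarz inequality over the classes modulo $2Y^{19}$, and write two members of the same class as $x\pm\delta$, with $x\in\Z$ and $Y^{19}\mid\delta$. This gives
\[ |S(N)|^2\leqslant2Y^{19}\sum_{Y^{19}\mid\delta}C(\delta), \]
where
\[ C(\delta)=\sum_{x\in\Z}\chi(x+\delta)\overline{\chi(x-\delta)}\,w\left(\frac{x+\delta}N\right)w\left(\frac{x-\delta}N\right). \]
We have $C(0)\ll N$ and $C(-\delta)=\overline{C(\delta)}$, and $C(\delta)=0$ for $\delta>N$. Write each remaining $\delta>0$ as $dh$, where $p\nmid h$ and $d$ is a power of $p$ with $Y^{19}\leqslant d\leqslant N\leqslant q^{3/4}$. There are at most $n$ values of $d$. We shall show that, for each of them,
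\begin{equation}
\label{OffDiagonal}
S_d:=\sum_{h\geqslant1,\ p\nmid h}C(dh)\lesssim N.
\end{equation}
It then follows that $|S(N)|^2\lesssim NY^{19}\lesssim Nq^{19/58}$, which is the theorem.

Fix $d$, and use the notation \eqref{DefK}. The product $\chi(x+dh)\overline{\chi(x-dh)}$ equals $\psi(h/x)$ if $p\nmid x$ and vanishes otherwise. It has period $Q$ in $x$, and the substitution $x\mapsto hx$ shows that
\[ \sumstar_{x\bmod Q}\psi\left(\frac hx\right)e\left(\frac{\ell x}Q\right)=K(h\ell). \]
Put $H=N/d$ and $L=Q/N$. Poisson summation modulo $Q$ gives
\[ S_d=\frac NQ\sum_{h\geqslant1}\sum_{\ell\neq0}K(h\ell)\,\Phi\left(\frac hH,\frac\ell L\right),\qquad\Phi(\alpha,\beta)=\int_{\mathbb{R}}w(\xi+\alpha)w(\xi-\alpha)e(-\beta\xi)\,\mathrm{d}\xi. \]
Here we have dropped the condition $p\nmid h$ and the term $\ell=0$, because $K$ vanishes on multiples of $p$. The function $\Phi$ is a Schwartz function on $\mathbb{R}^2$ depending only on $w$. By partial summation in both variables,
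\begin{equation}
\label{PartialSummation}
S_d=\frac NQ\sum_\pm\int_0^\infty\!\!\int_0^\infty T_\pm(\alpha H,\beta L)\,\frac{\partial^2}{\partial\alpha\,\partial\beta}\big[\Phi(\alpha,\pm\beta)\big]\,\mathrm{d}\alpha\,\mathrm{d}\beta.
\end{equation}

Note that $HL=Q/d\leqslant2Q^2/q\lesssim Q^2Y^{-58}$. If $Q<Y^{38}$, the bound $K(m)\lesssim Q^{1/2}$ already gives
\[ T_\pm(\alpha H,\beta L)\lesssim\alpha\beta\,Q^{5/2}Y^{-58}\leqslant\alpha\beta\,Q. \]
If $Y^{38}\leqslant Q\leqslant Y^{39}$, Theorem~\ref{DoubleSum} gives
\[ T_\pm(\alpha H,\beta L)\lesssim\alpha\beta\,Q\left(\frac Q{Y^{39}}\right)^{3/2}+\sqrt{\alpha\beta}\,Q\left(\frac Q{Y^{39}}\right)^{1/2}. \]
In both cases $T_\pm(\alpha H,\beta L)\lesssim(1+\alpha\beta)Q$. Inserting this in \eqref{PartialSummation} proves \eqref{OffDiagonal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
If $\chi$ is principal, then $L(\frac12,\chi)=(1-p^{-1/2})\zeta(\frac12)\ll1$. Any other character modulo $p^n$ has the same $L$-function as the primitive character inducing it, so we may assume that $\chi$ is primitive.

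Fix a smooth real function $V$ with $V(x)=1$ for $x\leqslant1$ and $V(x)=0$ for $x\geqslant2$. Let $w(x)=x^{-1/2}\big(V(x)-V(2x)\big)$, which is supported in $[\frac12,2]$. The Dirichlet series of $L(\frac12,\chi)$ converges, and telescoping gives
\[ L\left(\tfrac12,\chi\right)=\sum_{N=1,2,4,\ldots}N^{-1/2}S(N). \]
By Theorem~\ref{CharSum}, the $\mathrm{O}(\log q)$ terms with $N\leqslant q^{3/4}$ contribute $\lesssim q^{19/116}$. The P\'olya--Vinogradov inequality \cite[Theorem 12.5]{IK} states that $\sum_{m\leqslant x}\chi(m)\ll q^{1/2}\log q$ uniformly in $x$. By partial summation, $S(N)\ll q^{1/2}\log q$, so the terms with $N>q^{3/4}$ contribute $\ll q^{1/8}\log q$. Thus $L(\frac12,\chi)\lesssim q^{19/116}$. The last assertion of the theorem follows because $n\ll\log q$.
\end{proof}

\end{document}
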